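\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\el}{\ell_{\mathcal{C}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ent}{ent}

\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{lem}[thm]{{\bf Lemma}}
\newtheorem{prop}[thm]{{\bf Proposition}}
\numberwithin{equation}{section}

\title[Joint translation lengths on the curve graph]{Minimal joint translation lengths of subgroups of mapping class groups on the curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

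\begin{abstract}
We show that if a subgroup of $\Mod(S_g)$ contains a pseudo-Anosov element, then for every generating set it contains one of word length $O(g^{4+\eps})$ whose translation length on the curve graph is at least $1$. The bound is $O(g^3)$ for torsion-free subgroups, $O(g^2)$ for subgroups of the Torelli group, and $O(n^2)$ for subgroups of the pure braid group $\PB_n$. The earlier bound, due to Mangahas, is superexponential in $g$. We also show that the least exponential growth rate among subgroups of $\Mod(S_g)$ that are not virtually abelian tends to zero, and lies between two negative powers of $g$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Throughout, $S=S_{g,n}$ is a connected oriented surface with genus $g$, $n$ punctures, and complexity $\xi(S)=3g-3+n\geq 2$. We write $\chi=|\chi(S)|$. The mapping class group $\Mod(S)$ acts isometrically on the curve graph $(\C(S),d_\C)$, and the \textit{asymptotic translation length} of $f\in\Mod(S)$ is
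$$\el(f)=\lim_{m\to\infty}\frac{d_\C(x,f^m x)}{m}$$
for any vertex $x$. By Masur--Minsky \cite{MM99}, it is positive exactly when $f$ is pseudo-Anosov.

Let $L_\C(H)$ be the least translation length of a pseudo-Anosov element of a subgroup $H$. Gadre and Tsai \cite{GT11} found that $L_\C(\Mod(S_g))\asymp 1/g^2$. Baik and Shin \cite{BS20} found that $L_\C(\I_g)\asymp 1/g$ for the Torelli group and $L_\C(\PB_n)\asymp 1/n$ for the pure braid group. Other families are treated in \cite{KS19, BKW21}. Thus a single mapping class that makes progress in the curve graph does so at a speed at least an inverse polynomial in $\chi$.

One can ask the same of a group. Let $U\subset\Mod(S)$ be a finite set. \textit{We always assume that $U$ is symmetric and contains the identity}, so that $U^m$ is the ball of radius $m$ in the word metric on $\langle U\rangle$. The \textit{joint translation length} of $U$ is
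$$\el(U)=\lim_{m\to\infty}\frac1m\max_{h\in U^m}d_\C(x,hx).$$
See \cite{BF21, FT26} for the role of joint displacement in questions of growth and drift. By Ivanov \cite{Iva92}, a subgroup with no pseudo-Anosov element is finite or reducible, so $\el(U)>0$ exactly when $\langle U\rangle$ contains a pseudo-Anosov element. Put
$$J_\C(H)=\inf\{\el(U)\mid U\subset H,\ \el(U)>0\}.$$
Taking $U=\{1,f,f^{-1}\}$ shows that $J_\C(H)\leq L_\C(H)$. The results above give no lower bound, because all short words in $U$ may be reducible or periodic.

Answering a question of Fujiwara, Mangahas \cite{Man13} proved that if $\langle U\rangle$ contains a pseudo-Anosov element, then it contains one whose word length is bounded in terms of $S$ alone. Hence $J_\C(\Mod(S))>0$. Her proof passes to the level $3$ congruence subgroup, and the index of that subgroup, about $3^{2g^2+g}$ for $S_g$, enters the bound. Our main theorem gives a polynomial bound. We know of no earlier one, even for subgroups of the Torelli group.

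Let $\I(S)$ be the group of mapping classes acting trivially on $H_1(S;\Z)$. Then $\I(S_g)=\I_g$, and $\I(S_{0,n+1})=\PMod(S_{0,n+1})$ is the quotient through which $\PB_n$ acts on its curve graph.

\begin{thm}\label{thm:main}
Suppose that $\langle U\rangle<\Mod(S)$ contains a pseudo-Anosov element. Then some $U^N$ contains a pseudo-Anosov element $f$ with $\el(f)\geq1$, where
\begin{enumerate}
\item $N\leq C_\eps\,\chi^{4+\eps}$ for every $\eps>0$;
\item $N\leq C\chi^3$ if $U$ contains an element of infinite order;
\item $N\leq C\chi^2$ if $U\subset\I(S)$.
\end{enumerate}
Here $C$ is a universal constant and $C_\eps$ depends only on $\eps$.
\end{thm}
\noindent
Since $\el(U)\geq1/N$, this theorem and the upper bounds of \cite{GT11,BS20} give, up to constant factors,
\begin{gather*}
\frac1{g^{4+\eps}}\lesssim J_\C(\Mod(S_g))\lesssim\frac1{g^2},\\
\frac1{g^2}\lesssim J_\C(\I_g)\lesssim\frac1g,\qquad
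\frac1{n^2}\lesssim J_\C(\PB_n)\lesssim\frac1n .
\end{gather*}
So parts (2) and (3) are within one power of $\chi$ of the truth. We do not determine the exact exponents.

As in \cite{Man13, CLM12}, we detect progress in $\C(S)$ by a chain of large subsurface projections. The new point is that the chain can be built from short words without passing to a subgroup of finite index. Disjointness of two curves is the vanishing of a bilinear pairing in dimension at most $3\chi$. It follows that a word of length $O(\chi^2)$ moves any curve so that it crosses any two prescribed curves. This is a version for curves of the escape from subvarieties of Eskin--Mozes--Oh \cite{EMO05}.

The construction needs one element of infinite order to start from. The next theorem, a quantitative form of the fact that torsion subgroups are finite, provides it.

\begin{thm}\label{thm:torsion}
For every $\eps>0$ there is $C_\eps$ such that, if $\langle U\rangle<\Mod(S)$ is infinite, then it has an element of infinite order and word length at most $C_\eps\,\chi^{1+\eps}$.
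\end{thm}
\noindent
The topological input is the sign of the Lefschetz number, as in \cite{Tsa09,BS20}. We combine it with a trace argument in the tradition of Burnside and Schur to turn a ball of periodic elements into a spherical code. Such a ball therefore has polynomial size, and a theorem of Breuillard--Green--Tao \cite{BGT12} applies.

We also study growth. Let $\ent(U)=\lim\frac1m\log|U^m|$, and let $\ent(S)$ be the infimum of $\ent(U)$ over all $U\subset\Mod(S)$ such that $\langle U\rangle$ is not virtually abelian. Mangahas \cite{Man10} proved that $\ent(S)>0$, with a bound that again involves the index of a congruence subgroup. We show that $\ent(S)$ does depend on the surface, and that the dependence is polynomial.

\begin{thm}\label{thm:growth}
There is a universal constant $C$, and for every $\eps>0$ a constant $C_\eps$, such that
$$\frac{1}{C_\eps\,\chi^{3+\eps}}\leq\ent(S)\leq\frac{C}{\chi^{1/6}}.$$
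\end{thm}
\noindent
The examples for the upper bound lie in braid groups. By contrast, every nonabelian subgroup of a pure braid group has $\ent(U)\geq\log3$, by Leininger--Margalit \cite{LM10}. Our examples are truncations of Grigorchuk's torsion-free group of intermediate growth \cite{Gri85}, which is realized by braids of a Cantor set in \cite{All21,SZ24}. The idea of truncating is due to Grigorchuk and de la Harpe \cite{GH01}, who used it to make growth rates small.

\medskip
\section{Background}\label{section:background}

The letter $C$ denotes a universal constant, and $C_\eps$ a constant depending only on $\eps$. Their values may change from line to line. We write $|h|$ for word length with respect to $U$.

\subsection{Subsurface projections}
We follow \cite{MM00}. Two multicurves \textit{cross} if their geometric intersection number is positive. A \textit{domain} is the isotopy class of a connected essential subsurface $Y$ which is an annulus around a curve or has $\xi(Y)\geq1$. We set $\xi(Y)=0$ for an annulus. For a proper domain, $\partial Y$ is the multicurve formed by its boundary curves.

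A multicurve \textit{cuts} $Y$ if it cannot be isotoped off $Y$. This holds whenever it crosses $\partial Y$. A multicurve that cuts $Y$ has a nonempty projection to the curve graph $\C(Y)$. If $x$ and $y$ cut $Y$, then $d_Y(x,y)$ is the diameter of the union of their projections. It satisfies the triangle inequality. Two proper domains \textit{overlap} if the boundary of each cuts the other. If two distinct domains do not overlap, then either they are disjoint, or one is nested in the other and has smaller complexity.

\begin{lem}\label{lem:projection}
Let $x,y$ be multicurves that cut a domain $Y$.
\begin{enumerate}
\item If $x$ and $y$ do not cross, then $d_Y(x,y)\leq10$.
\item If $Z$ overlaps $Y$ and $d_Y(x,\partial Z)>10$, then $x$ cuts $Z$ and $d_Z(x,\partial Y)\leq10$.
\end{enumerate}
\end{lem}
Part (1) is a weak form of \cite[Lemma 2.3]{MM00}. In part (2), $x$ crosses $\partial Z$ by (1). The inequality is then Behrstock's \cite{Beh06}, with Leininger's universal constants; see \cite{Man10} and \cite[Lemma 2.13]{Man13}.

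If $w$ preserves $Y$, let $\ell_Y(w)$ be its asymptotic translation length on $\C(Y)$. For every $x$ that cuts $Y$,
\begin{equation}\label{eq:displacement}
d_Y(x,w^jx)\geq|j|\,\ell_Y(w).
\end{equation}
Gadre and Tsai \cite[Theorem 5.1]{GT11} proved that
\begin{equation}\label{eq:GT}
\ell_Y(w)\geq\frac1{C\chi(Y)^2}\qquad\text{if $w|_Y$ is pseudo-Anosov.}
\end{equation}
For the two surfaces with $\xi(Y)=1$, this is the classical case of the Farey graph.

\begin{lem}\label{lem:power}
If $u\in\Mod(S)$ has infinite order, then some power $w=u^k$ with $1\leq k\leq C\chi^2$ preserves a domain $Y$, possibly $S$ itself, and has $\ell_Y(w)>60$.
\end{lem}

\begin{proof}
Cut $S$ along the canonical reduction system of $u$. A piece $P$ of period $m$ satisfies $m|\chi(P)|\leq\chi$. If the first return map to some piece is pseudo-Anosov, take that piece for $Y$ and apply \eqref{eq:GT}.

Otherwise the first return map to each piece $P$ is periodic, of order at most $42|\chi(P)|$ by the Hurwitz bound. So there is $k_P\leq42\chi$ such that $u^{k_P}$ preserves $P$ and is trivial in $\Mod(P)$. Some power of $u$ is a nontrivial multitwist. Let $c$ be one of its twisting curves, $Y$ the annulus around $c$, and $P,Q$ the adjacent pieces, which may coincide. On $P\cup Y\cup Q$, the element $v=u^{k_Pk_Q}$ agrees with a power $T_c^e$ of the Dehn twist. Choose a curve $x\subset P\cup Y\cup Q$ that crosses $c$. Then $v^jx=T_c^{ej}x$ for all $j$, and $e\neq0$ because no nonzero power of the multitwist fixes $x$. Hence $\ell_Y(v)=|e|\geq1$, and we take $w=v^{61}$.
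\end{proof}

\medskip
\subsection{Chains of domains and lower bound of translation length}
A \textit{chain} is a finite or bi-infinite sequence $(Z_i)$ of proper domains such that consecutive terms overlap and
$$d_{Z_i}(\partial Z_{i-1},\partial Z_{i+1})>30$$
at every interior term. The following criterion is a variant of arguments in \cite{Man13, CLM12}.

\begin{prop}\label{prop:criterion}
Let $(Z_i)_{i\in\Z}$ be a chain, and suppose that $fZ_i=Z_{i+m}$ for all $i$, where $m\geq1$. If every curve cuts at least one of any $m$ consecutive terms, then $\el(f)\geq1$.
\end{prop}

\begin{proof}
Say that a curve $x$ is \textit{past $i$} if it cuts $Z_i$ and $d_{Z_i}(x,\partial Z_{i-1})>10$. In that case Lemma \ref{lem:projection}(2) shows that $x$ cuts $Z_{i-1}$ and $d_{Z_{i-1}}(x,\partial Z_i)\leq10$. Hence $d_{Z_{i-1}}(x,\partial Z_{i-2})>20$. By induction,
\begin{equation}\label{eq:past}
d_{Z_j}(x,\partial Z_{j-1})>20\qquad\text{for all }j<i .
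\end{equation}
In particular, $x$ is past every $j<i$.

Suppose that $x$ is past $i$ and that $x'$ is disjoint from $x$. The curve $x'$ cuts some $Z_j$ with $i-m\leq j<i$. By \eqref{eq:past} and Lemma \ref{lem:projection}(1), it is past $j$, and therefore past $i-m$.

Now let $x$ be a component of $\partial Z_0$ that cuts $Z_{-1}$. It is past $-1$, and it is not past $0$ since it does not cut $Z_0$. The curve $f^kx$ is past $km-1$. So any curve within distance $k-1$ of $f^kx$ is past $0$, which gives $d_\C(x,f^kx)\geq k$.
\end{proof}

\medskip
\section{Lower bound for torsion-free groups}\label{section:torsionfree}

We begin by making disjointness linear. The pairing we use is the derivative of length along a twist, studied by Wolpert \cite{Wol83} and Goldman \cite{Gol86}.

\begin{lem}\label{lem:linear}
There is a real vector space $V$ with $\dim V\leq3\chi$, and for each curve $x$ there are $t_x\in V$ and $\phi_x\in V^*$, such that $\phi_y(t_x)\neq0$ if and only if $x$ and $y$ cross.
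\end{lem}

\begin{proof}
Teichm\"uller space is a connected real analytic manifold of dimension $6g-6+2n\leq3\chi$. The Fenchel--Nielsen twist field $t_x$ and the hyperbolic length function $l_y$ are real analytic. If $x$ and $y$ do not cross, then $dl_y(t_x)$ vanishes identically. If they cross, then $l_y$ is unbounded along the twist flow of $x$, so the zero set of $dl_y(t_x)$ is nowhere dense. By the Baire category theorem, some point avoids these countably many zero sets. Take $V$ to be the tangent space at that point, and $\phi_y=dl_y$.
\end{proof}

The mapping class group does not act on $V$. We use $V$ only to bound the lengths of nested sequences of sets on which it does act.

\begin{lem}[Escape Lemma]\label{lem:escape}
Suppose that $\langle U\rangle$ contains a pseudo-Anosov element. For any curves $c,a_1,\dots,a_k$ there is $h$ with $|h|\leq(3\chi)^k$ such that $hc$ crosses all of $a_1,\dots,a_k$.
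\end{lem}

\begin{proof}
Fix $c$. Let $P_m$ be the set of $k$-tuples of curves $(a_1,\dots,a_k)$ such that no curve in $U^mc$ crosses every $a_i$. Then
$$P_{m+1}=\bigcap_{u\in U}uP_m .$$
Let $E_m\subset V^{\otimes k}$ be spanned by the tensors $t_x^{\otimes k}$ with $x\in U^mc$. By Lemma \ref{lem:linear}, a tuple lies in $P_m$ exactly when $\phi_{a_1}\otimes\dots\otimes\phi_{a_k}$ vanishes on $E_m$. The spaces $E_m$ increase, so $E_m=E_{m+1}$ for some $m\leq(3\chi)^k$. For this $m$ we have $P_m=P_{m+1}$. Thus $P_m\subset uP_m$ for all $u\in U$, and as $U$ is symmetric, $P_m$ is invariant under $\langle U\rangle$.

A high power of a pseudo-Anosov element carries any given tuple to one whose entries all cross $c$, and such a tuple is not in $P_m$. Hence $P_m$ is empty.
\end{proof}

The next proposition is the construction behind all three parts of Theorem \ref{thm:main}. It assumes nothing about the behavior of $w$ outside $Y$.

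\begin{prop}\label{prop:construction}
Let $w\in\langle U\rangle$ preserve a proper domain $Y$, with $\ell_Y(w)>60$. Suppose that for every curve $b$ that does not cross $\partial Y$, there is $h\in U^T$ such that $hY$ overlaps $Y$ and $h\partial Y$ crosses $b$. Then there is $f\in\langle U\rangle$ with $\el(f)\geq1$ and $|f|\leq C\chi(|w|+T)$.
\end{prop}

\begin{proof}
We build a chain $Z_0,\dots,Z_m$ together with an element $p$ such that $Z_0=Y$ and $Z_m=pY$. We start from $m=0$ and $p=1$. At each stage put $w'=pwp^{-1}$, which preserves $Z_m$. We stop when
\begin{equation}\label{eq:stop}
\text{every curve crosses $\partial Z_i$ or $w'\partial Z_i$ for some }0\leq i\leq m .
\end{equation}
This fails for $m=0$.

Suppose that \eqref{eq:stop} fails for a curve $b'$. Then neither $b'$ nor $(w')^{-1}b'$ crosses any $\partial Z_i$. Apply the hypothesis to $b=p^{-1}(w')^{-1}b'$ to obtain $h$, and consider the two domains
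$$phY\qquad\text{and}\qquad pwhY=w'(phY).$$
Both overlap $Z_m$. The boundary of the first crosses $(w')^{-1}b'$, and the boundary of the second crosses $b'$. By \eqref{eq:displacement}, these two boundaries are more than $60$ apart in $Z_m$. So if $m\geq1$, one of them is more than $30$ away from $\partial Z_{m-1}$. Let $Z_{m+1}$ be the corresponding domain, or either domain if $m=0$. Replace $p$ by $ph$ or $pwh$ accordingly.

The $i$th step produces a component $c_i$ of $\partial Z_i$ and a curve $b_i$ that crosses $c_i$ but no $c_j$ with $j<i$. The matrix $(\phi_{b_i}(t_{c_j}))$ is triangular with nonzero diagonal, and its rank is at most $\dim V$. Hence the process stops with $1\leq m\leq3\chi$, and then
$$|p|\leq3\chi(|w|+T).$$

Now we double the chain. Put $f_0=w'w$, and set $Z_{2m-i}=w'Z_i$ for $0\leq i\leq m$. This is consistent at $i=m$, and $Z_{2m}=w'Y=f_0Z_0$. Extend the sequence to all integers by $Z_{i+2m}=f_0Z_i$. To see that it is a chain, we need only check the terms $Z_m$ and $Z_{2m}$. The distances there are
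$$d_{Z_m}(\partial Z_{m-1},w'\partial Z_{m-1})\qquad\text{and}\qquad d_Y(\partial Z_1,w\partial Z_1),$$
and both exceed $60$ by \eqref{eq:displacement}.

By \eqref{eq:stop}, every curve cuts one of $Z_0,\dots,Z_{2m}$. Any $4m$ consecutive terms contain the image of this block under a power of $f_0$. So Proposition \ref{prop:criterion} applies to $f=f_0^2$, and $|f|\leq4|p|+4|w|$.
\end{proof}

\begin{thm}\label{thm:infiniteorder}
Suppose that $\langle U\rangle$ contains a pseudo-Anosov element and that $U^r$ contains an element of infinite order. Then there is $f$ with $\el(f)\geq1$ and $|f|\leq Cr\chi^3$.
\end{thm}

\begin{proof}
Lemma \ref{lem:power} gives $w$ and $Y$ with $|w|\leq Cr\chi^2$. If $Y=S$, take $f=w$. Otherwise let $c$ be a component of $\partial Y$. Given a curve $b$, Lemma \ref{lem:escape} gives $h$ with $|h|\leq9\chi^2$ such that $hc$ crosses both $c$ and $b$. Then $hY$ overlaps $Y$, so Proposition \ref{prop:construction} applies with $T=9\chi^2$.
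\end{proof}

The case $r=1$ is Theorem \ref{thm:main}(2).

\medskip
\section{Lower bound for Torelli groups and pure braid groups}\label{section:Torelli}

In $\I(S)$ we can make both $|w|$ and $T$ linear in $\chi$. Every $u\in\I(S)$ is pure in the sense of Ivanov \cite[Chapter 1]{Iva92}. Thus $u$ is a product of commuting maps $u_Z$ supported on pairwise disjoint domains $Z$, which we call its \textit{active domains}. Each $u_Z$ is a pseudo-Anosov map of $Z$ fixing all its boundary components and punctures, or a nonzero power of the Dehn twist in an annulus $Z$. Twists about the boundary of a pseudo-Anosov piece are absorbed into that piece. Note that $u_Z$ fixes every curve that does not cut $Z$.

\begin{lem}\label{lem:BS}
If $Z$ is an active domain of $u\in\I(S)$, then
$$\ell_Z(u)\geq\frac1{C(\xi(Z)+1)}.$$
\end{lem}

\begin{proof}
For an annulus we have $\ell_Z(u)\geq1$, and for $\xi(Z)=1$ we use \eqref{eq:GT}. Let $\xi(Z)\geq2$. If $Z$ has genus at most $1$, the inequality is the bound of Baik--Shin for pure mapping class groups \cite[Theorem 7.1]{BS20}.

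If $Z$ has genus at least $2$, let $\bar Z$ be the closed surface obtained by capping it off. The kernel of $H_1(Z)\to H_1(S)$ lies in the radical of the intersection form. So $H_1(\bar Z)$ is a quotient of a subgroup of $H_1(S)$, and $u$ acts trivially on it. The Lefschetz number of $u$ on $\bar Z$ is therefore negative. By Tsai \cite{Tsa09}, the transition matrix of a Markov partition for $u|_Z$ has a positive diagonal entry. Then \cite[Proposition 2.2]{BS20} gives $\ell_Z(u)\geq1/(48|\chi(Z)|)$.
\end{proof}

\begin{lem}\label{lem:persist}
Let $v\in\I(S)$ have translation length greater than $20$ on each of its active domains. Let $x,y$ be multicurves that cross, or that cut a common active domain of $v$. Then $v^jx$ crosses $y$ for all $j\in\Z$ with at most one exception.
\end{lem}

\begin{proof}
Suppose that both cut an active domain $Z$. If neither $v^ix$ nor $v^jx$ crosses $y$, then $d_Z(v^ix,v^jx)\leq20$ by Lemma \ref{lem:projection}(1). So $i=j$ by \eqref{eq:displacement}.

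If there is no such $Z$, then $x$ crosses $y$, and $v=v'v''$ for commuting elements with $v'y=y$ and $v''x=x$. Hence $v^jx=(v')^jx$ crosses $(v')^jy=y$ for all $j$.
\end{proof}

\begin{thm}\label{thm:Torelli}
If $U\subset\I(S)$ and $\langle U\rangle$ contains a pseudo-Anosov element, then there is $f$ with $\el(f)\geq1$ and $|f|\leq C\chi^2$.
\end{thm}

\begin{proof}
Among the active domains of elements of $U$, let $Y$ have the largest complexity, and put $k=\xi(Y)+1$. By Lemma \ref{lem:BS} there is $M\leq Ck$ such that, for every $u\in U$, the power $u^M$ has translation length greater than $60$ on each active domain. Let $w$ be such a power having $Y$ as an active domain. If $Y=S$ we are done. Otherwise it is enough to verify the hypothesis of Proposition \ref{prop:construction} with $T\leq C\chi$.

Let $b$ be a curve that does not cross $\partial Y$. By Lemma \ref{lem:escape} there is a word $h=u_1\cdots u_s$ with $s\leq3\chi$ such that $h\partial Y$ crosses $b$. In particular $hY\neq Y$. We will insert a few powers into this word to make $hY$ overlap $Y$.

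\textbf{Step 1.} We join $Y$ to $hY$ by a short sequence of overlapping domains. Put $p_t=u_1\cdots u_t$ and $Y_t=p_tY$, and let $t_0=0$. Given $t_i$, let $t_i'$ be the largest $t\leq s$ such that $Y_t$ equals or overlaps $Y_{t_i}$. If $t'_i<s$, put $t_{i+1}=t'_i+1$. The domains $Y_{t_i}$ are distinct, have the same complexity, and do not overlap. So they are pairwise disjoint, and their number is at most
$$\frac{\xi(S)}{\max\{1,\xi(Y)\}}\leq\frac{3\chi}{k}.$$

For $t_i'<s$, the letter $u=u_{t'_i+1}$ does not preserve $Y$. Hence $\partial Y$ cuts some active domain $Z$ of $u$. As $\xi(Z)\leq\xi(Y)$, the domain $Z$ overlaps $Y$. As $uZ=Z$, it also overlaps $uY$. So $Z_i=p_{t'_i}Z$ overlaps both $Y_{t_i'}$ and $Y_{t_{i+1}}$. Take the sequence
$$Y_{t_0},\ Y_{t'_0},\ Z_0,\ Y_{t_1},\ Y_{t_1'},\ Z_1,\ \dots,\ Y_s,$$
and delete each $Y_{t'_i}$ that equals $Y_{t_i}$. We obtain domains $Y=D_0,\dots,D_l=hY$ with $1\leq l\leq9\chi/k$, in which consecutive terms overlap.

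Each $D_i$ is an active domain of an element $v_i=pu^Mp^{-1}$, where $u\in U$ and $p$ is a prefix of $h$. The lengths of these prefixes do not decrease with $i$.

\textbf{Step 2.} The multicurve $x_{l-1}=h\partial Y$ crosses $b$ and cuts $D_{l-1}$. Suppose that $i\geq1$ and that $x_i$ crosses $b$ and cuts $D_i$. Since $\partial D_{i-1}$ also cuts $D_i$, two applications of Lemma \ref{lem:persist} give $j_i\in\{0,1,2\}$ such that $x_{i-1}=v_i^{j_i}x_i$ crosses both $b$ and $\partial D_{i-1}$. In particular $x_{i-1}$ cuts $D_{i-1}$, and we can continue.

We arrive at $x_0=h'\partial Y$, where
$$h'=v_1^{j_1}\cdots v_{l-1}^{j_{l-1}}h .$$
The domain $h'Y$ overlaps $Y$, and its boundary crosses $b$. The prefixes in this product telescope, so $h'$ is the word $h$ with $l-1$ powers $u^{Mj_i}$ inserted. Thus $|h'|\leq s+2lM\leq C\chi$, as required.
\end{proof}

This is Theorem \ref{thm:main}(3).

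\medskip
\section{Lower bound for mapping class groups}\label{section:torsion}

It remains to deal with generating sets whose short words are all periodic. Let $d=\dim H_1(S;\Q)$, so that $3\leq d\leq\chi+2$. Write $\tr(u)$ for the trace of $u$ on $H_1(S;\Q)$. A nontrivial periodic mapping class is represented by a hyperbolic isometry whose fixed points are isolated and have index $+1$. So the Lefschetz formula gives
\begin{equation}\label{eq:Lefschetz}
\tr(u)\leq2\qquad\text{if $u\neq1$ is periodic.}
\end{equation}

A finite group of matrices preserves an inner product. We first prove an approximate version of this for a ball of periodic elements. We use the theorem of Shitov \cite{Shi19} that an algebra generated by a set of $r\times r$ matrices is spanned by the words of length at most $2r\log_2r+4r$. Put
$$L=\lceil2d\log_2d+4d\rceil,\qquad N=\lceil16d\log_2d\rceil,\qquad R=L+N .$$

\begin{lem}\label{lem:orthogonal}
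Let $X\subset\Mod(S)$ be a finite symmetric set containing $1$ such that every element of $X^{2R}$ is periodic. Let $W$ be the direct sum of the composition factors of the representation $H_1(S;\Q)$ of $\langle X\rangle$. Then $W\otimes\R$ has an inner product for which the singular values $s_1,\dots,s_d$ of every $u\in X$ satisfy
$$\sum_{i=1}^d\Big(\frac{s_i-s_i^{-1}}2\Big)^2\leq1 .$$
\end{lem}

\begin{proof}
Let $W'$ be one composition factor, of dimension $r$. Let $\A\subset\operatorname{End}(W')$ be the $\Q$-algebra generated by $X$, and let $D=\dim\A\leq r^2$. This algebra is simple. So the form $\tr_{W'}(ab)$ on $\A$ is nondegenerate, and $\A$ has a flag of left ideals
$$0=I_0\subset I_1\subset\dots\subset I_{D/r}=\A$$
whose successive quotients are all isomorphic to $W'$. We now tensor these spaces with $\R$. All ellipsoids below are centered at the origin.

\textbf{Step 1.} We bound the growth of the convex hull $K_m\subset\A$ of $\pm X^m$. Normalize volume so that a basis $u_1,\dots,u_D$ spans a parallelepiped of volume $|\det(\tr_{W'}(u_iu_j))|^{1/2}$. If the basis is taken from $X^R$, then each $u_iu_j$ is a rational matrix of finite order, so its trace is an integer of absolute value at most $r$. The volume then lies between $1$ and $(Dr)^{D/2}$.

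By Shitov's theorem, $X^L$ contains a basis. In the coordinates of that basis, $K_L$ contains the ellipsoid $E^-=\{\sum z_i^2\leq1/D\}$. Next take a basis of largest volume in $X^R$. By Cramer's rule, the elements of $X^R$ have coordinates in $[-1,1]$ in this basis. So in these coordinates $K_R$ lies in the ellipsoid $E^+=\{\sum z_i^2\leq D\}$. Therefore
$$\frac{\vol E^+}{\vol E^-}\leq D^D(Dr)^{D/2}\leq d^{4D}.$$

\textbf{Step 2.} We pass from $\A$ to $W'$. For $K\subset\A$, let $K^{(j)}$ be the image of $K\cap I_j$ in $I_j/I_{j-1}\cong W'$. By the Gram--Schmidt process, the ratio $\vol E^+/\vol E^-$ is the product of the $D/r$ ratios $\vol(E^+)^{(j)}/\vol(E^-)^{(j)}$. Fix $j$ for which the ratio is at most $d^{4r}$. Since the $I_j$ are left ideals,
\begin{equation}\label{eq:nested}
uK_m^{(j)}\subset K^{(j)}_{m+1}\qquad\text{for all }u\in X .
\end{equation}

\textbf{Step 3.} For $L\leq m\leq R$, let $E_m$ be the ellipsoid of least volume containing $K_m^{(j)}$. Its volume lies between those of $(E^-)^{(j)}$ and $(E^+)^{(j)}$. Hence for some $m$ with $L\leq m<R$,
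$$\vol E_{m+1}\leq d^{4r/N}\vol E_m .$$
Give $W'$ the inner product whose unit ball is $E_{m+1}$. Let $u\in X$, with singular values $s_1,\dots,s_r$. By \eqref{eq:nested}, the ellipsoid $\{z:\|z\|^2+\|uz\|^2\leq2\}$ contains $K_m^{(j)}$. Its volume is thus at least $\vol E_m$, which gives
$$\prod_{i=1}^r\frac{1+s_i^2}2\leq d^{8r/N}.$$

Finally, take the orthogonal sum over all composition factors. Since $u$ has finite order, the product of its singular values is $1$. So
$$\prod_{i=1}^d\bigg(1+\Big(\frac{s_i-s_i^{-1}}2\Big)^2\bigg)=\prod_{i=1}^d\Big(\frac{1+s_i^2}{2}\Big)^2\leq d^{16d/N}\leq2,$$
and the lemma follows.
\end{proof}

\begin{prop}\label{prop:smallball}
Under the hypotheses of Lemma \ref{lem:orthogonal}, we have $|X|\leq d^{201}$.
\end{prop}

\begin{proof}
By \eqref{eq:Lefschetz}, a nontrivial periodic class acts nontrivially on homology. By Minkowski's lemma it acts nontrivially modulo $3$. Hence $|X|\leq3^{d^2}$, which suffices when $d<10$. Assume that $d\geq10$.

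Write the elements of $X$ as matrices in an orthonormal basis given by Lemma \ref{lem:orthogonal}, and put $u_\pm=\frac12(u\pm(u^{-1})^T)$. For the inner product $\langle A,B\rangle=\tr(A^TB)$, the lemma says that $\|u_-\|\leq1$. Also
$$\langle u_+,v_+\rangle-\langle u_-,v_-\rangle=\tfrac12\big(\tr(u^{-1}v)+\tr(v^{-1}u)\big).$$
Thus $\|u_+\|^2\geq d$, and by \eqref{eq:Lefschetz} we have $\langle u_+,v_+\rangle\leq3$ for distinct $u,v\in X$. After normalizing, we have $|X|$ unit vectors in $\R^{d^2}$ whose inner products $t_{uv}$ satisfy $t_{uv}\leq3/d$ for $u\neq v$.

Such a spherical code has polynomial size; compare \cite{KL78}. Here is a direct proof, which starts from the argument of Welch \cite{Wel74}. Let $\mathbb E$ denote the average over all pairs in $X\times X$. The symmetric matrix $(t_{uv}^{100})$ has trace $|X|$, and its rank is at most
$$\binom{d^2+99}{100}\leq\Big(\frac{2ed^2}{100}\Big)^{100}\leq\Big(\frac d4\Big)^{200}.$$
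The Cauchy--Schwarz inequality for its eigenvalues gives $\mathbb E\,t^{200}\geq(4/d)^{200}$, and so $\mathbb E\,|t|^{201}\geq(4/d)^{201}$. On the other hand, $(t_{uv}^{201})$ is a Gram matrix, so $\mathbb E\,t^{201}\geq0$. Therefore
$$\Big(\frac4d\Big)^{201}\leq\mathbb E\,|t|^{201}\leq2\,\mathbb E\max\{t,0\}^{201}\leq2\Big(\frac3d\Big)^{201}+\frac2{|X|}.$$
It follows that $|X|\leq d^{201}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We use \cite[Theorem 1.13]{BGT12}: for every $\kappa>0$ there are $m_0$ and $I$ such that, if $|U^m|\leq m^\kappa|U|$ for some $m\geq m_0$, then $\langle U\rangle$ has a finite-by-nilpotent subgroup of index at most $I$.

Take $\kappa=402/\eps$ and $m=\max\{m_0,\lceil d^{\eps/2}\rceil\}$. Suppose that every element of length at most $\max\{2Rm,2I\}$ is periodic. This number is at most $C_\eps\chi^{1+\eps}$. Proposition \ref{prop:smallball}, applied to $X=U^m$, gives $|U^m|\leq d^{201}\leq m^\kappa$. So $\langle U\rangle$ has a finite-by-nilpotent subgroup of index at most $I$. That subgroup is generated by elements of length at most $2I$, which are periodic. A nilpotent group generated by finitely many elements of finite order is finite. Hence $\langle U\rangle$ is finite.
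\end{proof}

Theorem \ref{thm:main}(1) now follows from Theorem \ref{thm:torsion} and Theorem \ref{thm:infiniteorder}.

\subsection*{Remark}
The constant $C_\eps$ is not effective, because the constants in \cite{BGT12} are not. One can avoid that theorem at the cost of a much larger exponent: an infinite group has $|U^m|>m$, so Proposition \ref{prop:smallball} can be applied with $m=d^{201}$. We do not know whether $J_\C(H)\asymp L_\C(H)$ for any of the families $\Mod(S_g)$, $\I_g$ and $\PB_n$.

\medskip
\section{Lower bound for growth rates}\label{section:growthlower}

Given Theorem \ref{thm:torsion}, the argument of \cite{Man10} can be run without passing to a congruence subgroup.

\begin{thm}\label{thm:growthlower}
If $\langle U\rangle<\Mod(S)$ is not virtually abelian, then $\ent(U)\geq1/(C_\eps\chi^{3+\eps})$.
\end{thm}

\begin{proof}
Cut $S$ along a maximal multicurve invariant under $G=\langle U\rangle$, if there is one. For each piece $P$, let $G_P<\Mod(P)$ be the image of the stabilizer of $P$. By maximality, $G_P$ preserves no multicurve. So it is finite or contains a pseudo-Anosov element \cite{Iva92}. If every $G_P$ were virtually cyclic, then $G$ would be virtually solvable, hence virtually abelian \cite{BLM83}. Fix $P$ such that $G_P$ is not virtually cyclic.

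The stabilizer of $P$ has index $m\leq\chi/|\chi(P)|$, so it is generated by its elements in $U^{2m}$. If $U'$ is their image in $G_P$, then $\ent(U)\geq\ent(U')/(2m)$. It is therefore enough to prove the theorem for $U'$ and $P$. For the two surfaces with $\xi(P)=1$, it is contained in \cite{Man10}.

Thus we may assume that $G$ contains a pseudo-Anosov element and is not virtually cyclic. Theorem \ref{thm:torsion} and Lemma \ref{lem:power} give $w$ and $Y$ with $\ell_Y(w)>60$ and $|w|\leq C_\eps\chi^{3+\eps}$. It suffices to find two elements of length at most $C(|w|+\chi)$ that generate a free semigroup.

\textbf{Case 1.} Suppose that $Y=S$. The stabilizer of the pair of fixed points of $w$ at infinity is virtually cyclic. So for some $v\in U$, the elements $w$ and $vwv^{-1}$ are independent. The curve graphs are $\delta$-hyperbolic for a universal $\delta$ \cite{Aou13,Bow14,CRS14,HPW15}. Two independent loxodromic isometries with translation length at least $C\delta$ generate a free semigroup, after possibly inverting them \cite[Section 11]{BF21}. Apply this to a universal power of $w$ and of $vwv^{-1}$.

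\textbf{Case 2.} Suppose that $Y$ is proper. By Lemma \ref{lem:escape}, there is $h$ with $|h|\leq3\chi$ such that $Z=hY$ overlaps $Y$. Let $\Omega_Y$ be the set of curves $x$ that cut $Y$ and have $d_Y(x,\partial Z)>10$. Define $\Omega_Z$ symmetrically. By Lemma \ref{lem:projection}(2) and \eqref{eq:displacement}, these sets are nonempty and disjoint, and
$$w^j\Omega_Z\subset\Omega_Y,\qquad hw^jh^{-1}\Omega_Y\subset\Omega_Z\qquad\text{for all }j\neq0 .$$
By the ping-pong lemma, $w$ and $hwh^{-1}$ freely generate a free group.
\end{proof}

\medskip
\section{Upper bound for growth rates}\label{section:growthupper}

We use an explicit family of subgroups of braid groups. The counting is Grigorchuk's contraction argument.

\begin{thm}\label{thm:growthupper}
For each $k\geq0$ there is $U_k\subset\B_{3\cdot2^k}$ such that $\langle U_k\rangle$ contains a nonabelian free group and $\ent(U_k)\leq C\,2^{-k/6}$.
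\end{thm}

\begin{proof}
Let $\Gamma$ be the quotient of $\langle a\rangle*\Z^2$ in which $a^2$ is central. For $v=(v',v'')\in\Z^2$, let $\lambda_k(v)$ be $v'$, $v''$ or $v'+v''$ according as $k$ is $0$, $1$ or $2$ modulo $3$. For every $v$, one of any three consecutive values $\lambda_k(v)$ is even.

We define homomorphisms $\rho_k\colon\Gamma\to\B_{3\cdot2^k}$. Using the presentation $\B_3=\langle\alpha,\beta\mid\alpha^2=\beta^3\rangle$, put $\rho_0(a)=\alpha$ and $\rho_0(v)=\beta^{\lambda_0(v)}$. In $\B_{2q}$, let $\sigma$ be the braid that passes the first $q$ strands, in parallel, over the last $q$. Conjugation by $\sigma$ exchanges the factors of $\B_q\times\B_q$, and $\sigma^2$ centralizes this product. With $q=3\cdot2^{k-1}$, put
$$\rho_k(a)=\sigma,\qquad\rho_k(v)=\big(\rho_{k-1}(a)^{\lambda_k(v)},\ \rho_{k-1}(v)\big).$$
Let $U_k$ consist of the identity and the images of $a^{\pm1}$, $(\pm1,0)$ and $(0,\pm1)$.

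The second coordinates of the elements $\rho_k(v)$ and $\sigma\rho_k(v)\sigma^{-1}$ generate $\rho_{k-1}(\Gamma)$. By induction, a subgroup of $\langle U_k\rangle$ maps onto $\B_3$. So $\langle U_k\rangle$ contains a nonabelian free group.

We now count the elements of $U_k^m$ for fixed $k$ and large $m$. Call
$$a^i\,v_1\,a\,v_2\,a\cdots a\,v_s\,a^j\qquad(v_l\in\Z^2,\ s\geq0)$$
an \textit{expression} with \textit{blocks} $v_1,\dots,v_s$. Zero blocks are allowed. Its \textit{weight} is the sum of the $\ell^1$-norms of its blocks. Since $a^2$ is central, a word of length at most $m$ equals an expression with at most $m$ blocks, weight at most $m$, and $i,j=O(m)$.

The image of this expression under $\rho_k$ is a pair $(\rho_{k-1}(e),\rho_{k-1}(e'))$ times a power of $\sigma$. In some order, $e$ and $e'$ are
$$v_1\,a^{\lambda_k(v_2)}\,v_3\,a^{\lambda_k(v_4)}\cdots\qquad\text{and}\qquad a^{\lambda_k(v_1)}\,v_2\,a^{\lambda_k(v_3)}\,v_4\cdots .$$
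Rewrite these as expressions by moving even powers of $a$ to the front. The total weight does not increase. Each block $v_l$ with $1<l<s$ and $\lambda_k(v_l)$ even causes one \textit{merge}, that of $v_{l-1}$ with $v_{l+1}$. Each merge lowers the total number of blocks by one. Repeat this splitting $k$ times, to obtain $2^k$ expressions evaluated by $\rho_0$.

Suppose that three consecutive rounds of splitting take the total number of blocks from $s$ to $s'$. There are $s-s'$ merges, and at most $2(s-s')$ of the original blocks take part in one. Every other block is unchanged, so it has an even value of $\lambda$ in one of the three rounds. In that round it causes a merge, unless it is one of the $O(2^k)$ blocks at an end of an expression. Hence $s\leq3(s-s')+O(2^k)$, that is,
$$s'\leq\tfrac23s+O(2^k).$$
So the final expressions have at most $s_*=\theta m+O_k(1)$ blocks in all, where $\theta=(2/3)^{\lfloor k/3\rfloor}$.

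The braid is determined by the list of final blocks and by $O(2^k)$ further integers of size $O_k(m)$. These integers are the exponents of $\sigma$ at the splittings, and the numbers $i,j,s$ for each final expression. They allow only polynomially many choices in $m$. The list of blocks, padded with zeros, is a vector in $\Z^{2s_*}$ of $\ell^1$-norm at most $m$. There are at most $2^{2s_*}\binom{m+2s_*}{2s_*}$ such vectors. Letting $m\to\infty$, we get
$$\ent(U_k)\leq2\theta\log(3e/\theta).$$
Since $\frac13\log_2\frac32>\frac16$, this is at most $C\,2^{-k/6}$.
\end{proof}

The group $\B_q$ embeds in $\Mod(S_{g,n})$ by half twists if $q\leq n-2$, and by Dehn twists along a chain of curves if $q\leq g$ \cite[Theorem 3.18 and Section 9.4]{FM12}. One of these inequalities holds whenever $q\leq\chi/3$. Taking the largest $k$ with $3\cdot2^k\leq\chi/3$ gives $\ent(S)\leq C\chi^{-1/6}$ for $\chi\geq9$. The finitely many remaining surfaces are covered by enlarging $C$. Theorem \ref{thm:growth} thus follows from Theorem \ref{thm:growthlower} and Theorem \ref{thm:growthupper}.

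\medskip
\begin{thebibliography}{BKW21}

\bibitem[All21]{All21}
D.~Allcock.
\newblock Most big mapping class groups fail the Tits alternative.
\newblock {\em Algebr. Geom. Topol.}, 21:3675--3688, 2021.

\bibitem[Aou13]{Aou13}
T.~Aougab.
\newblock Uniform hyperbolicity of the graphs of curves.
\newblock {\em Geom. Topol.}, 17:2855--2875, 2013.

\bibitem[BKW21]{BKW21}
H.~Baik, D.~M. Kim, and C.~Wu.
\newblock Minimal asymptotic translation lengths on curve complexes and homology of mapping tori.
\newblock arXiv:2107.09018, 2021.

\bibitem[BS20]{BS20}
H.~Baik and H.~Shin.
\newblock Minimal asymptotic translation lengths of Torelli groups and pure braid groups on the curve graph.
\newblock {\em Int. Math. Res. Not. IMRN}, (24):9974--9987, 2020.

\bibitem[Beh06]{Beh06}
J.~A. Behrstock.
\newblock Asymptotic geometry of the mapping class group and Teichm\"uller space.
\newblock {\em Geom. Topol.}, 10:1523--1578, 2006.

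\bibitem[BLM83]{BLM83}
J.~S. Birman, A.~Lubotzky, and J.~McCarthy.
\newblock Abelian and solvable subgroups of the mapping class groups.
\newblock {\em Duke Math. J.}, 50:1107--1120, 1983.

\bibitem[Bow14]{Bow14}
B.~H. Bowditch.
\newblock Uniform hyperbolicity of the curve graphs.
\newblock {\em Pacific J. Math.}, 269:269--280, 2014.

\bibitem[BF21]{BF21}
E.~Breuillard and K.~Fujiwara.
\newblock On the joint spectral radius for isometries of non-positively curved spaces and uniform growth.
\newblock {\em Ann. Inst. Fourier}, 71:317--391, 2021.

\bibitem[BGT12]{BGT12}
E.~Breuillard, B.~Green, and T.~Tao.
\newblock The structure of approximate groups.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 116:115--221, 2012.

\bibitem[CLM12]{CLM12}
M.~Clay, C.~J. Leininger, and J.~Mangahas.
\newblock The geometry of right-angled Artin subgroups of mapping class groups.
\newblock {\em Groups Geom. Dyn.}, 6:249--278, 2012.

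\bibitem[CRS14]{CRS14}
M.~Clay, K.~Rafi, and S.~Schleimer.
\newblock Uniform hyperbolicity of the curve graph via surgery sequences.
\newblock {\em Algebr. Geom. Topol.}, 14:3325--3344, 2014.

\bibitem[EMO05]{EMO05}
A.~Eskin, S.~Mozes, and H.~Oh.
\newblock On uniform exponential growth for linear groups.
\newblock {\em Invent. Math.}, 160:1--30, 2005.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit.
\newblock {\em A primer on mapping class groups}.
\newblock Princeton University Press, 2012.

\bibitem[FT26]{FT26}
K.~Fujiwara and R.~Tanaka.
\newblock Drift and joint minimal displacement for groups acting on hyperbolic spaces.
\newblock arXiv:2610.19787, 2026.

\bibitem[GT11]{GT11}
V.~Gadre and C.-Y. Tsai.
\newblock Minimal pseudo-Anosov translation lengths on the complex of curves.
\newblock {\em Geom. Topol.}, 15:1297--1312, 2011.

\bibitem[Gol86]{Gol86}
W.~M. Goldman.
\newblock Invariant functions on Lie groups and Hamiltonian flows of surface group representations.
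\newblock {\em Invent. Math.}, 85:263--302, 1986.

\bibitem[Gri85]{Gri85}
R.~I. Grigorchuk.
\newblock Degrees of growth of $p$-groups and torsion-free groups.
\newblock {\em Mat. Sb.}, 126(168):194--214, 1985.

\bibitem[GH01]{GH01}
R.~Grigorchuk and P.~de~la Harpe.
\newblock Limit behaviour of exponential growth rates for finitely generated groups.
\newblock In {\em Essays on geometry and related topics}, Monogr. Enseign. Math. 38, pages 351--370, 2001.

\bibitem[HPW15]{HPW15}
S.~Hensel, P.~Przytycki, and R.~C.~H. Webb.
\newblock 1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs.
\newblock {\em J. Eur. Math. Soc.}, 17:755--762, 2015.

\bibitem[Iva92]{Iva92}
N.~V. Ivanov.
\newblock {\em Subgroups of Teichm\"uller modular groups}.
\newblock Translations of Mathematical Monographs 115, American Mathematical Society, 1992.

\bibitem[KL78]{KL78}
G.~A. Kabatiansky and V.~I. Levenshtein.
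\newblock Bounds for packings on the sphere and in space.
\newblock {\em Problemy Peredachi Informatsii}, 14(1):3--25, 1978.

\bibitem[KS19]{KS19}
E.~Kin and H.~Shin.
\newblock Small asymptotic translation lengths of pseudo-Anosov maps on the curve complex.
\newblock {\em Groups Geom. Dyn.}, 13:883--907, 2019.

\bibitem[LM10]{LM10}
C.~J. Leininger and D.~Margalit.
\newblock Two-generator subgroups of the pure braid group.
\newblock {\em Geom. Dedicata}, 147:107--113, 2010.

\bibitem[Man10]{Man10}
J.~Mangahas.
\newblock Uniform uniform exponential growth of subgroups of the mapping class group.
\newblock {\em Geom. Funct. Anal.}, 19:1468--1480, 2010.

\bibitem[Man13]{Man13}
J.~Mangahas.
\newblock A recipe for short-word pseudo-Anosovs.
\newblock {\em Amer. J. Math.}, 135:1087--1116, 2013.

\bibitem[MM99]{MM99}
H.~A. Masur and Y.~N. Minsky.
\newblock Geometry of the complex of curves. I. Hyperbolicity.
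\newblock {\em Invent. Math.}, 138:103--149, 1999.

\bibitem[MM00]{MM00}
H.~A. Masur and Y.~N. Minsky.
\newblock Geometry of the complex of curves. II. Hierarchical structure.
\newblock {\em Geom. Funct. Anal.}, 10:902--974, 2000.

\bibitem[Shi19]{Shi19}
Y.~Shitov.
\newblock An improved bound for the lengths of matrix algebras.
\newblock {\em Algebra Number Theory}, 13:1501--1507, 2019.

\bibitem[SZ24]{SZ24}
R.~Skipper and M.~C.~B. Zaremsky.
\newblock Braiding groups of automorphisms and almost-automorphisms of trees.
\newblock {\em Canad. J. Math.}, 76:555--593, 2024.

\bibitem[Tsa09]{Tsa09}
C.-Y. Tsai.
\newblock The asymptotic behavior of least pseudo-Anosov dilatations.
\newblock {\em Geom. Topol.}, 13:2253--2278, 2009.

\bibitem[Wel74]{Wel74}
L.~R. Welch.
\newblock Lower bounds on the maximum cross correlation of signals.
\newblock {\em IEEE Trans. Inform. Theory}, 20:397--399, 1974.

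\bibitem[Wol83]{Wol83}
S.~Wolpert.
\newblock On the symplectic geometry of deformations of a hyperbolic surface.
\newblock {\em Ann. of Math. (2)}, 117:207--234, 1983.

\end{thebibliography}

\end{document}
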